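# Asymmetric extremal numbers of subdivisions: linear error terms and a phase transition for odd lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Longbrake bounded the number of edges in an $m\times n$ bipartite graph that avoids an even subdivision, with an error term $O(n\log m)$. We reduce this term to the optimal $O(n)$. They also proposed bounds for odd subdivisions. We prove these bounds up to an explicit imbalance between the parts, and show that they are false in general for every odd length at least three. For length three we find the correct exponent for large forbidden graphs.

## 1. Introduction

For $m\le n$, let $\operatorname{ex}(m,n,H)$ be the maximum number of edges in an $H$-free bipartite graph with parts of sizes $m$ and $n$. The graph $F^{(k)}(r)$ is obtained from $F$ by replacing every edge with $r$ paths of length $k$, all internally disjoint. Write $F^{(k)}=F^{(k)}(1)$. Implied constants may depend on all fixed parameters.

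### Previous results

Building on Conlon, Janzer and Lee [2], Janzer [6, 7] found tight bounds for $K_{s,t}^{(k)}$ and $K_p^{(2\ell)}(r)$ when $m=n$. For general $m\le n$, the best bounds we know of are the main theorems of Jiang and Longbrake [8]:
$$\operatorname{ex}(m,n,K_p^{(2\ell)}(r))=O\big(m^{\frac12+\frac1{2\ell}}n^{\frac12}+n\log m\big),$$
$$\operatorname{ex}(m,n,K_{s,t}^{(2\ell)})=O\big(m^{\frac12+\frac1{2\ell}-\frac1{2\ell s}}n^{\frac12}+n\log m\big).$$
They showed that the first terms are attained for infinitely many $(m,n)$ when $r$, respectively $t$, is large. They asked whether $n\log m$ can be replaced by $n$. Linear error terms were known for theta graphs [9] and for subdivisions of length two [5, 8, 10].

For odd length $k=2\ell+1\ge3$ and $s,t\ge2$, let
$$(H,\theta)=(K_{s,t}^{(k)}(r),\,0)\quad\text{or}\quad(H,\theta)=(K_{s,t}^{(k)},\,1/s),\tag{1}$$
and put $\Phi_\theta=m^{(\ell+1)/k}n^{(\ell+1-\theta)/k}$. The closing question of [8] asks whether
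$$\operatorname{ex}(m,n,H)=O(\Phi_\theta+n\log m).\tag{2}$$
This would match their random algebraic constructions.

### New results

**Theorem 1.** For fixed positive integers $\ell,p,r,s,t$ with $p\ge 2$, and all $m\le n$,
$$\operatorname{ex}(m,n,K_p^{(2\ell)}(r))=O\big(m^{\frac12+\frac1{2\ell}}n^{\frac12}+n\big),$$
$$\operatorname{ex}(m,n,K_{s,t}^{(2\ell)})=O\big(m^{\frac12+\frac1{2\ell}-\frac1{2\ell s}}n^{\frac12}+n\big).$$

The first bound also covers $K_{s,t}^{(2\ell)}(r)$. For odd lengths, define
$$\alpha(\ell,\theta)=\frac{\ell^2+\ell+\ell(1-\theta)}{\ell^2+\ell+(1-\theta)^2},\qquad \alpha_\ell=\alpha(\ell,0)=\frac{\ell^2+2\ell}{\ell^2+\ell+1}.$$

**Theorem 2.** Let $k=2\ell+1\ge3$, and let $(H,\theta)$ be as in (1).

- **(a)** If $m\le n\le m^{\alpha(\ell,\theta)}$, then $\operatorname{ex}(m,n,H)=O(\Phi_\theta)$.
- **(b)** For every $\alpha\in(\alpha_\ell,1+1/\ell]$ there are $s_0$ and $\varepsilon>0$ such that, for $n=\lceil m^\alpha\rceil$,
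$$\operatorname{ex}(m,n,K_{s_0,s_0}^{(k)})=\Omega\big(m^\varepsilon(\Phi_0+n)\big).$$
- **(c)** If $\ell\ge2$ and $n\ge m^{\ell/(\ell-1)}$, then $\operatorname{ex}(m,n,H)=O(n)$.

Thus both forms of (2) fail for every odd $k\ge3$ when $s,t$ are large. Note that $\Phi_0\ge n$ exactly when $n\le m^{1+1/\ell}$. Within that range, (2) with $\theta=0$ holds at $n=\lceil m^\alpha\rceil$ for all $r,s,t$ if and only if $\alpha\le\alpha_\ell$.

For length three we can say more. Following [10], the *linear threshold* $\sigma(H)$ is the infimum of those $\sigma\ge1$ for which $\operatorname{ex}(m,n,H)=O(n)$ whenever $n\ge m^\sigma$.

**Theorem 3.** Fix $j\ge3$. Let $m^{(j-1)/2}\le n\le m^{j/2}$ and $\Psi_j=m^{\frac2{j+1}}n^{1-\frac2{j(j+1)}}$.

- **(a)** For all $r,s,t$ we have $\operatorname{ex}(m,n,K_{s,t}^{(3)}(r))=O(\Psi_j)$. This is tight up to a constant when $n=\lfloor m^{j/2}\rfloor$ and $r,s,t\ge j$.
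- **(b)** For every $\varepsilon>0$ there is $s_0$ such that $\operatorname{ex}(m,n,K_{s_0,s_0}^{(3)})=\Omega(m^{-\varepsilon}\Psi_j)$ throughout this range.
- **(c)** For $t\ge s\ge2$ we have $(2^{-1/2}-o(1))\sqrt s\le\sigma(K_{s,t}^{(3)})\le\sqrt s$, where $o(1)\to0$ as $s\to\infty$.

For example, $\operatorname{ex}(q^4,q^6,K_{3,3}^{(3)}(3))=\Theta(q^7)$, whereas (2) predicts $O(q^{20/3})$. Also, (2) would give $\sigma(K_{s,t}^{(3)})<2$ for every $s$. We do not determine the exponent for $k\ge5$ when $m^{\alpha_\ell}<n<m^{\ell/(\ell-1)}$.

### Method and credit

The logarithm in [8] comes from passing to an almost-biregular subgraph. We avoid that step by using tree-indexed random walks, familiar from work on Sidorenko's conjecture [3]. We condition the walk so that each vertex is either a function of a given set of other vertices or is unpredictable from them.

The embedding patterns in Sections 2 and 3, including the use of Ramsey's theorem, adapt those of [2, 6, 7, 8]. The special role of paths of length two was identified in [8]. We handle them by an induction on vertex links. Sources for the constructions are credited in Section 5.

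## 2. Random walks

We argue by contradiction along a sequence $G=G_\nu$ of bipartite graphs with parts $M,N$. Trees and constants do not depend on $\nu$. Asymptotic notation and "with high probability" (whp) refer to $\nu\to\infty$. We pass to subsequences freely.

To *prune* a graph with $e$ edges, repeatedly delete vertices of $M$ of degree below $e/(4|M|)$ and vertices of $N$ of degree below $e/(4|N|)$. Both thresholds are fixed at the outset. At least half the edges survive.

Two distinct vertices are *$(L,h)$-linked* if they are joined by $h$ internally disjoint paths of length $L$. If $h\ge|V(F^{(L)}(r))|$ and the $(L,h)$-linked pairs contain a copy of $F$, then choosing paths greedily gives a copy of $F^{(L)}(r)$.

In this section, assume that the minimum degree $\delta(G)$ tends to infinity.

Let $T$ be a tree properly coloured with the colours $M,N$. The *walk* $X=(X_u)_{u\in V(T)}$ maps one edge of $T$ to a uniformly random edge of $G$, respecting colours. It then extends outwards by independent uniformly random neighbours. For each colour-preserving homomorphism $x$,
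$$\Pr(X=x)=\frac1{e(G)}\prod_{u\in V(T)}\deg_G(x_u)^{1-\deg_T(u)}.\tag{3}$$
So the choice of starting edge is irrelevant, and the restriction of $X$ to a subtree is the walk on that subtree. Given this restriction, any other $X_u$ takes each value with probability at most $1/\delta(G)$. In particular, $X$ is injective whp.

An event $E$ is *large* if $\Pr(E)=\Omega(1)$. For $S\subseteq V(T)$ and $u\in V(T)$, we say, relative to $E$, that:

- $S$ *determines* $u$ if $X_u=\phi(X_S)$ throughout $E$, for some function $\phi$ that may depend on $\nu$;
- $u$ is *free over* $S$ if $\max_\phi\Pr(E\text{ and }X_u=\phi(X_S))\to0$.

A large event is *decisive* if $X$ is injective on it and one of these alternatives holds for every pair $(S,u)$.

**Lemma 4.** After passing to a subsequence, every large event contains a decisive event.

*Proof.* Discard the non-injective maps, and consider the finitely many pairs $(S,u)$ in turn. If $u$ is not free over $S$, then along a subsequence $E\cap\{X_u=\phi(X_S)\}$ is large for suitable $\phi$. Replace $E$ by this event. Both alternatives are preserved by later restrictions. ∎

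Fix a decisive event $E$. Call a subtree with at least two edges *free* if each of its non-leaves is free over its set of leaves. Determination is transitive, which gives the following observation.

> **(∗)** If $S$ determines all the leaves of a subtree with at least two edges, but none of its other vertices, then that subtree is free. In particular, if $S$ determines both ends of a path, every undetermined vertex of the path is interior to a free subpath.

A *spider* is a union of paths, called legs, that share one end and are otherwise disjoint.

**Lemma 5.** Let $D\subseteq T$ be a free spider with $s\ge2$ legs of lengths $b_1,\dots,b_s$ and leaves $y_1,\dots,y_s$. Let $x_i$ be the vertex of leg $i$ at distance $a_i$ from $y_i$, where $0\le a_i\le b_i$. Suppose the $x_i$ are distinct. Fix $h$, and fix $L_i\ge a_i+b_i$ with $L_i\equiv a_i+b_i\pmod2$.

Then, conditioned on $E$, whp $G$ contains $h$ spiders with leg lengths $L_1,\dots,L_s$ and leaves $X_{x_1},\dots,X_{x_s}$ that are disjoint apart from these leaves.

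*Proof.* Let $\mu$ be the law of $X_D$ given $E$. Call $S\subseteq V(D)$ *closed* if every other vertex of $D$ is free over $S$. The leaf set of $D$ is closed by assumption. The vertex set of any nonempty subtree is closed because $\delta(G)\to\infty$.

Given a sample $Y$ with law $\mu$, to *resample over $S$* is to draw $Y'$ from $\mu(\,\cdot\mid Y_S)$ using fresh randomness. Then $Y'$ also has law $\mu$. Call the vertices $Y'_u$ with $u\notin S$ *new*. If $S$ is closed, $u\notin S$, and $Z$ is any previously generated vertex, then
$$\Pr(Y'_u=Z)\le\mathbb E\max_v\mu(Y_u=v\mid Y_S)=\max_\phi\mu\big(Y_u=\phi(Y_S)\big)=o(1).$$
Every sample is injective. Hence, in a fixed finite sequence of resamplings over closed sets, whp all new vertices are distinct from each other and from those of the initial sample.

Starting with $X_D$, do the following.

1. Resample over the subtree obtained by removing the last $a_i$ vertices from leg $i$, for each $i$. Let $Q_i$ be the resulting path of length $a_i$ from $X_{x_i}$ to the current image of $y_i$.
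2. For each $i$, repeat $(L_i-a_i-b_i)/2$ times: resample over the leaves, and then over $V(D)\setminus\{y_i\}$. The old and new images of $y_i$ have a new common neighbour, so this extends $Q_i$ by two new vertices. The other leaves do not move.
3. Resample over the leaves, and attach the paths $Q_i$ to the resulting copy of $D$.

Whp this gives a spider of the required shape whose non-leaves are all new. Run the procedure $h$ times from the same initial sample. ∎

**Corollary 6.** Let $u_0\dots u_b$ be a free path and $0\le i<j\le b$. Fix $h$ and $L\ge2b-(j-i)$ with $L\equiv j-i\pmod2$. Conditioned on $E$, whp $X_{u_i}$ and $X_{u_j}$ are $(L,h)$-linked.

*Proof.* Regard the path as a two-legged spider centred at an interior vertex $u_c$ with $i\le c\le j$. ∎

**Lemma 7.** If $G$ is $K_{s,t}^{(k)}(r)$-free, there is no free path of length $b$ with $3\le b\le k$. If $k$ is even, there is also none of length $b=2$.

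*Proof.* Suppose $u_0\dots u_b$ is such a path. Choose $j\in\{b-1,b\}$ with $j\equiv k\pmod2$. Then $j\ge2$ and $2b-j\le k$. Let $h=|V(K_{s,t}^{(k)}(r))|$. By Corollary 6, under the unconditioned walk, $X_{u_0}$ and $X_{u_j}$ are $(k,h)$-linked with probability at least a constant $c>0$.

Given $X_{u_1}$, these two vertices are independent. Take $s$ conditionally independent copies of the first and $t$ of the second. By repeated use of Jensen's inequality, all $st$ pairs are linked with probability at least $c^{st}$. Two of the copies coincide with probability $O(1/\delta(G))$. So the linked pairs contain $K_{s,t}$, a contradiction. ∎

**Lemma 8.** Let $k,s\ge2$, let $G$ be $K_{s,t}^{(k)}$-free, and let $T$ be a spider with $s$ legs of length $k$. Then the leaves of $T$ determine its centre $z$.

*Proof.* Suppose not. On leg $i$, let $y_i$ be the vertex nearest $z$ that the leaves determine, and let $b_i\ge1$ be its distance from $z$. By (∗), the spider with leaves $y_1,\dots,y_s$ is free.

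Choose $a_i\in\{0,1\}$ with $a_i+b_i\equiv k\pmod2$, so that $a_i+b_i\le k$. The vertices $x_i$ of Lemma 5 are distinct unless $a_i=b_i=a_j=b_j=1$ for some $i\ne j$. In that case $k$ is even and $y_izy_j$ is free by (∗), contrary to Lemma 7. So Lemma 5 applies with $L_i=k$ and $h=t$, and gives a copy of $K_{s,t}^{(k)}$. ∎

## 3. Even subdivisions: proof of Theorem 1

Suppose one of the bounds fails. Take a sequence of graphs whose number of edges $e$ exceeds it by a factor tending to infinity. Put $d=e/n$ and $\Delta=e/m$, so $\Delta\ge d\to\infty$. After pruning, degrees are $\Omega(\Delta)$ in $M$ and $\Omega(d)$ in $N$.

### The graph $K_{s,t}^{(2\ell)}$

We may assume $s\ge2$, since otherwise the forbidden graph is a tree. Let $T$ be a spider with $s$ legs of length $2\ell$ and leaves coloured $M$. Take a decisive event $E$.

By Lemma 8, (∗) and Lemma 7, the leaves determine every vertex. So $E$ contains at most $m^s$ homomorphisms. By (3), each has probability $O(m^{-1}(d\Delta)^{-s\ell})$. Since $E$ is large, $(d\Delta)^{s\ell}=O(m^{s-1})$. As $d\Delta=e^2/(mn)$, this is the claimed bound, a contradiction.

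### The graph $K_p^{(2\ell)}(r)$

Here *linked* means $(2\ell,h)$-linked, with $h=|V(K_p^{(2\ell)}(r))|$. No $p$ vertices are pairwise linked. Call a walk along a path *clean* if no two of its vertices that are two steps apart are linked.

We first show that the walk of length $\ell$ is clean with probability $\Omega(1)$. A *continuation* of an edge $uv$ at $v$ is an edge $vw$ with $w$ not linked to $u$. We allow $w=u$. Put $\varepsilon=1/(4p)$. Whenever an edge $uv$ has fewer than $\varepsilon\deg v$ surviving continuations at $v$, delete it and charge it to $v$. Degrees and linkedness always refer to $G$.

Suppose at least $p\varepsilon\deg v$ edges are charged to $v$. Among them, select the earliest, discard its continuations at $v$, and repeat. Each round discards fewer than $\varepsilon\deg v$ edges. So we select at least $p$ edges, and their other ends are pairwise linked, which is impossible.

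Thus at most $\sum_vp\varepsilon\deg v=e(G)/2$ edges are deleted. The walk on $G$ starts on a surviving edge and always takes a surviving continuation with probability at least $\varepsilon^{\ell-1}/2$. Such a walk is clean.

Choose $R$ so that every $\ell$-colouring of the edges of $K_R$ has a monochromatic $K_p$. Let $T$ be a spider with centre $z$, with $R$ legs of length $\ell$, and with leaves coloured $M$. The legs are independent and identically distributed given $X_z$. By Jensen's inequality, the event that all of them are clean is large. Take a decisive event $E$ inside it.

**Claim.** For some two legs, their two leaves determine their entire union.

Otherwise, by (∗), the union of each pair of legs contains a free path, of length $b$ say. Since $K_p^{(2\ell)}(r)\subseteq K_{p,t'}^{(\ell)}$ for $t'=r\binom p2$, Lemma 7 leaves two cases.

- If $b>\ell$, the path contains the vertices at distance $i=b-\ell$ from $z$ on both legs. As $2b-2i=2\ell$, their images are linked whp on $E$, by Corollary 6.
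- If $b=2$, the images of its ends are linked whp on $E$. The legs are clean, so the path is centred at $z$. Put $i=1$.

Colour the pair of legs by $i\in\{1,\dots,\ell\}$. A monochromatic $K_p$ gives $p$ pairwise linked vertices. This contradiction proves the claim.

On $E$, the restriction of $X$ to these two legs takes at most $m^2$ values. By (3), each value has probability $O(m^{-1}(d\Delta)^{-\ell})$. Hence $(d\Delta)^\ell=O(m)$, which is the claimed bound. This contradiction completes the proof. ∎

## 4. Odd subdivisions: upper bounds

Fix $k=2\ell+1\ge3$ and $(H,\theta)$ as in (1). For positive reals $m,n,d$, define
$$m_0=m,\quad n_0=n,\qquad n_{j+1}=\frac{dn_j}{m_j},\quad m_{j+1}=\Big(\frac{m_j}{d\,n_j^\theta}\Big)^{1/\ell}.\tag{4}$$
All our upper bounds for odd lengths follow from one statement.

**Theorem 9.** There is $C=C(H)$ such that the following holds. If an $H$-free bipartite graph has parts of sizes $m\le n$ and $dn$ edges, then $d\le C$, or $n_j\le C$ for some $2\le j\le C$.

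A sequence of graphs with ordered parts $(M,N)$ has *type* $(m,n,d)$ if $|M|=O(m)$, $|N|=O(n)$ and $e(G)=\Omega(dn)$. This definition does not require $m\le n$. Call the sequence *bad* if, in addition, it is $H$-free, $d\to\infty$, and $n_j\to\infty$ for every fixed $j\ge1$. Pruning preserves badness, and makes the degrees $\Omega(n_1)$ in $M$ and $\Omega(d)$ in $N$.

Put $g=1$ if $\theta=0$, and $g=s$ otherwise. Let $T$ be a spider with $g$ legs of length $k$ and centre $z$ coloured $N$. When $g=1$, the centre is itself a leaf. In both cases, the number of possible images of the tuple of leaves is
$$O(m^gn^{1-g\theta})=O(nd^gm_1^{\ell g}).\tag{5}$$
For any decisive event in a pruned bad sequence, the leaves determine $z$. This is trivial if $g=1$, and is Lemma 8 otherwise. By (∗) and Lemma 7:

> **(∗∗)** Every vertex not determined by the leaves is the middle of a free path of length two.

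The *codegree* of two vertices is their number of common neighbours. If the images of the ends of a two-edge path have codegree at most a constant $L$ throughout $E$, then the path is not free. Indeed, one of the $L$ functions "take the $i$th common neighbour" predicts its middle on a large subevent.

**Lemma 10.** In a pruned bad sequence, every decisive event has a free path of length two.

*Proof.* Otherwise the leaves determine everything, by (∗∗). By (3), each homomorphism has probability $O(n^{-1}d^{-g}(dn_1)^{-\ell g})$. Then (5) gives $\Pr(E)=O(n_2^{-\ell g})=o(1)$, a contradiction. ∎

**Lemma 11.** No bad sequence has bounded codegrees between distinct vertices of its second part $N$.

*Proof.* We induct on a bound $c$ for these codegrees. If $c=0$, then $e(G)\le|M|$. So $n_1=O(1)$ and the sequence is not bad.

Let $c\ge1$. Prune, and take a decisive event $E$. No free path of length two has its middle coloured $M$. By (∗∗), the leaves determine $z$ and all vertices coloured $M$.

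For $v,w\in M$, let $\tau(v,w)$ be the probability that two random steps from $v$ end at $w$. The probability that $z$ and the vertices coloured $M$ have specified images is
$$O(n^{-1}d^{-g})\prod\tau(v,w).$$
The product is over the $\ell g$ pairs of successive $M$-vertices along the legs. By (5), the probability that $E$ occurs and all these factors are at most $\eta/m_1$ is $O(\eta^{\ell g})$. Fix $\eta>0$ small enough that this is at most $\Pr(E)/2$.

Then one of the factors exceeds $\eta/m_1$ with probability $\Omega(1)$. By averaging, there are a constant $\beta>0$ and a vertex $v\in M$ such that
$$M'=\{w:\tau(v,w)>\eta/m_1\}\quad\text{satisfies}\quad\sum_{w\in M'}\tau(v,w)\ge2\beta.$$
Clearly $|M'|\le m_1/\eta$. At least $\beta\deg v=\Omega(n_1)$ neighbours $x$ of $v$ have at least $\beta\deg x=\Omega(d)$ neighbours in $M'$. Let $N'$ consist of $\Theta(n_1)$ of them.

The graph between $M'\setminus\{v\}$ and $N'$ has type $(m_1,n_1,d)$. Its sequence (4) is the original one shifted by one index, so it is bad. Every vertex of $N'$ is adjacent to the deleted vertex $v$, so the codegrees in $N'$ are now at most $c-1$. This contradicts the induction hypothesis. ∎

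**Proof of Theorem 9.** Take a counterexample for each $C=\nu$. Since $m\le n$, we have $n_1\ge d$, so these graphs form a bad sequence. Prune it, and put $h=|V(H)|$.

*Step 1: a subgraph with bounded codegrees on one side.* By Lemma 10 and Corollary 6, there are a part $U\in\{M,N\}$ and a constant $\varepsilon>0$ with the following property. The two-step walk with middle in $U$ has $(k-1,kh)$-linked ends with probability at least $2\varepsilon$.

Call an edge $xv$ with $x\in U$ *heavy* if $v$ is $(k-1,kh)$-linked to at least $\varepsilon\deg x$ neighbours of $x$. At least $\varepsilon e(G)$ edges are heavy. Call distinct $x,y\in U$ *close* if their set $A$ of common neighbours in the graph of heavy edges has size at least $c=\lceil2kh/\varepsilon\rceil$.

Suppose $x,y$ are close. A random neighbour $u$ of $x$ in $G$ is $(k-1,kh)$-linked to at least $\varepsilon|A|$ vertices of $A$ on average. So, with probability at least $\varepsilon/2$, it is so linked to at least $\varepsilon|A|/2\ge kh$ of them.

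Every such $u$ is $(k,h)$-linked to $y$. To see this, suppose fewer than $h$ paths have been chosen. Their interiors together with $y$ form a set of fewer than $kh$ vertices. Choose $v\in A$ outside this set and linked to $u$. Then choose a $v$–$u$ path of length $k-1$ avoiding the set, and add the edge $yv$.

Now suppose $x$ is close to $\lceil4s/\varepsilon\rceil$ vertices. By averaging, at least $(\varepsilon/4)\deg x$ neighbours of $x$ are each $(k,h)$-linked to at least $s$ of these vertices. Since $\deg x\to\infty$, some $t$ neighbours are linked to the same $s$ vertices. This gives a copy of $H$, which is impossible.

The graph of close pairs therefore has bounded degree. Colour it properly with boundedly many colours, and keep the heavy edges at the colour class that meets most of them. This gives a subgraph $G'$ with $\Omega(dn)$ edges in which distinct vertices of $U$ have codegree below $c$. By Lemma 11, $U=M$.

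*Step 2: the case $U=M$.* Let $N^+$ be the set of vertices of $N$ with degree greater than $n_1$ in $G'$. Then $|N^+|\le dn/n_1=m$.

Suppose at least half the edges of $G'$ meet $N^+$. Since $|M|\le m\le n$, the graph with ordered parts $(N^+,M)$ has type $(m,n,d)$. It is bad and has bounded codegrees in its second part, contrary to Lemma 11.

So we may delete $N^+$ from $G'$ and prune, obtaining another bad sequence. Consider its two-step walk $x,v,y$ with $v\in M$. Given $x$ and $v$, the expected codegree of $x,y$ is
$$1+\sum_{w\sim x,\ w\ne v}\frac{\operatorname{codeg}(v,w)}{\deg v}\le1+\frac{cn_1}{\deg v}=O(1).$$
Distinct vertices of $M$ have codegree below $c$. By Markov's inequality, there is a constant $L$ such that, on a large event, all pairs at distance two in $T$ have images of codegree at most $L$. A decisive subevent has no free path of length two. This contradicts Lemma 10. ∎

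### Consequences

**Proof of Theorem 2(a).** Let $d_*=\Phi_\theta/n$, so that $d_*^k=m^{\ell+1}n^{-\ell-\theta}$. The hypothesis $n\le m^{\alpha(\ell,\theta)}$ rearranges to
$$(n/m)^{1-\theta}\le d_*^{\,\ell-1+\theta}.\tag{6}$$
This gives $d_*\ge1$ unless $(\ell,\theta)=(1,0)$. In that case $n=m$ and $d_*=m^{1/3}\ge1$ as well.

Evaluate (4) at $d=d_*$. We get $n_2=1$, so $m_1=d_*n_1$. By (6), $m_2^\ell=n_1^{1-\theta}\le d_*^\ell$. If $n_j\ge1$ and $m_j\le d_*$, then $n_{j+1}\ge1$ and $m_{j+1}\le1\le d_*$. Hence $n_j\ge1$ for all $j\ge2$.

By induction, for $j\ge1$, the exponent of $d$ is at least $1$ in the monomial $n_j$, and at most $0$ in the monomial $m_j$. So at $d=Kd_*$ with $K\ge1$, we have $d\ge K$ and $n_j\ge K$ for all $j\ge2$. Theorem 9 gives $K\le C$. ∎

**Proof of Theorem 2(c) and the upper bound in Theorem 3(c).** Take $(\theta,\sigma)=(0,\ell/(\ell-1))$ in the first case, and $(\ell,\theta,\sigma)=(1,1/s,\sqrt s)$ in the second. In both cases $(1-\theta\sigma)/\ell=1-1/\sigma$.

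We may assume $d\ge1$. If $n_j\ge\max(1,m_j^\sigma)$, then
$$n_{j+1}\ge d\,n_j^{1-1/\sigma}\ge d,\qquad m_{j+1}^\sigma\le n_j^{(1-\theta\sigma)/\ell}\le n_{j+1}.$$
Thus $n\ge m^\sigma$ implies $n_j\ge d$ for all $j\ge1$. Theorem 9 gives $d\le C$. ∎

**Proof of the upper bound in Theorem 3(a).** We may assume $s,t\ge2$. For $\ell=1$ and $\theta=0$, (4) gives $m_i=m/d^i$ and $n_i=nm^{-i}d^{i(i+1)/2}$. Put
$$B_i=(m^i/n)^{2/(i(i+1))}.$$
Theorem 9 gives $d=O(1+\max_{i\ge2}B_i)$. We have $B_{i+1}/B_i=(n^2/m^i)^{2/(i(i+1)(i+2))}$. So in the given range the maximum is $B_j=\Psi_j/n$, and
$$1\le m^{1/(j+1)}\le B_j\le m^{1/j}.\tag{7}$$
Hence $dn=O(\Psi_j)$. ∎

## 5. Odd subdivisions: constructions

Since $k$ is odd, the two classes of branch vertices of a copy of $K_{s,t}^{(k)}(r)$ lie in opposite parts of the host graph. We add isolated vertices where needed to reach the prescribed part sizes.

### 5.1 Tightness in Theorem 3(a)

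We use symmetric polynomials, as in Blom's key distribution scheme [1]. For large $m$, choose a prime $q\le m^{1/(j+1)}$ with $q=\Theta(m^{1/(j+1)})$.

Let $N$ be the set of symmetric polynomials $f\in\mathbb F_q[x,y]$ of degree less than $j$ in each variable. Let $M$ be the set of pairs $(a,g)$, where $a\in\mathbb F_q$ and $g\in\mathbb F_q[y]$ has degree less than $j$. Join $f$ to $(a,f(a,\cdot))$ for every $a$.

Then $|M|=q^{j+1}\le m$ and $|N|=q^{j(j+1)/2}\le n$, and there are $q|N|=\Theta(\Psi_j)$ edges. Any $j$ neighbours of $f$ determine $f$, so the graph contains no $K_{j,j}$.

On a path $(a,g),f',(a',g'),f$, symmetry gives
$$g(a')=f'(a,a')=g'(a)=f(a,a').$$
If $j$ such paths from $(a,g)$ to $f$ are internally disjoint, they use distinct values $a'$. Hence $g=f(a,\cdot)$, and the two ends are adjacent. The branch vertices of a copy of $K_{j,j}^{(3)}(j)$ would therefore form a $K_{j,j}$. So there is no such copy. ∎

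### 5.2 Random sparsification

Let $\Gamma$ be a bipartite graph with parts $P,N$. A *route* from $v\in P$ to $w\in N$ is the sequence of the $\ell$ interior $P$-vertices on a $v$–$w$ path of length $k=2\ell+1$. Many paths may have the same route.

**Lemma 12.** Let $0<\rho,\lambda\le1$. Suppose each non-adjacent pair $(v,w)\in P\times N$ has at most $\lambda\rho^{-\ell}$ routes. Form $M\subseteq P$ by keeping each vertex independently with probability $\rho$. The probability that $\Gamma[M,N]$ both contains $K_{s,s}^{(k)}$ and has all codegrees in $N$ at most $c$ is at most
$$\big(|P||N|\lambda^{s-1-\sqrt{cs}}\big)^s.$$

*Proof.* Suppose there are $xs$ edges between the two sets of branch vertices. The codegree bound and convexity give $s\binom x2\le c\binom s2$, so $x\le1+\sqrt{cs}$.

Fix two $s$-sets, one in $P$ and one in $N$, with $I\ge s(s-1-\sqrt{cs})$ non-adjacent pairs between them. There are at most $(\lambda\rho^{-\ell})^I$ ways to choose disjoint routes for these pairs. Each choice survives with probability $\rho^{\ell I}$. Now sum over the at most $(|P||N|)^s$ choices of the two sets. ∎

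### 5.3 Theorem 3(b) and the lower bound in Theorem 3(c)

We sparsify a polynomial version of Elekes's grid [4]. Put $B=B_j$. Let $N$ be the set of integer polynomials
$$f(x)=\sum_{i=0}^{j-1}a_ix^i,\qquad1\le a_i\le m/B^{i+1}.$$
By (7), these ranges are nonempty. Since $\prod_{i<j}(m/B^{i+1})=n$, we have $2^{-j}n\le|N|\le n$.

Let $P$ be the set of integer points in $[1,B]\times[1,jm/B]$. Join $f$ to the $\lfloor B\rfloor$ points $(x,f(x))$ of $P$. Then $|P|\le jm$, and codegrees in $N$ are less than $j$.

Suppose $(x,y)$ is not adjacent to $f$, and consider a path $(x,y),f',(x',f(x')),f$. Here $x'\ne x$. The number $x-x'$ divides both $f'(x)-f'(x')=y-f(x')$ and $f(x)-f(x')$. It therefore divides $y-f(x)$, a nonzero integer of absolute value at most $jm$. By the standard divisor bound, there are at most $m^{o(1)}$ routes.

Take $\rho=m^{-\varepsilon}$ with $0<\varepsilon<1/(j+1)$. By Markov's inequality, whp $|M|\le m$. By (7) and Chernoff's bound, whp every $f$ keeps $\Omega(\rho B)$ neighbours. Apply Lemma 12 with $\lambda=m^{-\varepsilon+o(1)}$ and $c=j$. It shows that whp there is no $K_{s,s}^{(3)}$, provided
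$$\varepsilon\,(s-1-\sqrt{js})>1+j/2.\tag{8}$$
Under this condition, $\operatorname{ex}(m,n,K_{s,s}^{(3)})=\Omega(m^{-\varepsilon}Bn)$. Condition (8) holds for large $s$, which proves (b).

For (c), take $n=\lfloor m^{j/2}\rfloor$ and $\varepsilon=1/(j+2)$. Then $m^{-\varepsilon}B\to\infty$, so $\sigma(K_{s,s}^{(3)})\ge j/2$ whenever $s-1-\sqrt{js}>(j+2)^2/2$. This allows $j=(1-o(1))\sqrt{2s}$. The same lower bound holds for $K_{s,t}^{(3)}\supseteq K_{s,s}^{(3)}$. ∎

### 5.4 Proof of Theorem 2(b)

We take a random quotient of a space of quadratic forms. Throughout, $q\to\infty$ through powers of $3$. The first lemma is a weighted form of the Zyablov–Pinsker argument from coding theory [11].

**Lemma 13.** Let $A,W$ be $\mathbb F_3$-vector spaces of size $q^{O(1)}$. Let $R:A\to\mathbb Z_{\ge0}$ have maximum at most $q^{O(1)}$. For a uniformly random linear map $\pi:A\to W$, whp every fibre has total $R$-weight at most
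$$q^{o(1)}\Big(\max R+\frac{\sum R}{|W|}\Big).$$

*Proof.* First let $R$ be the indicator function of a set $S$. Put $g=\lceil\sqrt{\log_3(q|W|)}\rceil$ and $L=3^g(1+|S|/|W|)$. Note that $3^g=q^{o(1)}$.

A fibre with at least $2L$ points of $S$ contains at least $L^g$ linearly independent ordered $g$-tuples from $S$. The expected number of independent $g$-tuples from $S$ that lie in a common fibre is at most $|S|^g|W|^{1-g}$. By Markov's inequality, such a fibre exists with probability at most $|W|3^{-g^2}\le1/q$.

For general $R$, apply this to the $O(\log q)$ sets $\{2^i\le R<2^{i+1}\}$ and sum. ∎

**Lemma 14.** Let $u>2\ell$. A nonzero quadratic form $Q$ on $\mathbb F_q^u$ has at most $q^{(\ell-1)u+4\ell^2}$ representations as $\sum_{i=1}^\ell\xi_i\eta_i$ with linear forms $\xi_i,\eta_i$.

*Proof.* A representation is a linear map $\phi:\mathbb F_q^u\to\mathbb F_q^{2\ell}$ with $Q=J\circ\phi$, where $J$ is the nondegenerate form $\sum_i z_{2i-1}z_{2i}$. We may assume a representation exists, so $Q$ has rank at most $2\ell$. Fix a $Q$-orthogonal basis $e_1,\dots,e_u$ with $Q(e_1)\ne0$ and $Q(e_i)=0$ for $i>2\ell$.

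The vectors $\phi(e_i)$ with $i>2\ell$ span a totally isotropic space $U$. Since $\phi(e_1)\in U^\perp\setminus U$, we have $\dim U\le\ell-1$.

There are at most $q^{4\ell^2}$ choices for the first $2\ell$ images. There are at most $q^{2\ell(\ell-1)}$ choices of an $(\ell-1)$-dimensional space to contain $U$. There are then at most $q^{(\ell-1)(u-2\ell)}$ choices for the remaining images. Multiplying gives the bound. ∎

**Parameters.** For a large integer $u$ and a real $\gamma$ with $0<\ell\gamma\le u-4\ell^2-1$, put
$$a=\ell u+(\ell+1)\gamma+\tfrac12,\qquad b=(\ell+1)u+\ell\gamma+\tfrac32,\qquad\rho=q^{\gamma-u}.$$
At $\gamma=0$, the ratio $b/a$ exceeds $1+1/\ell$. At the largest allowed $\gamma$, it tends to $\alpha_\ell$ as $u\to\infty$. By continuity, we may fix $u,\gamma$ with $b/a=\alpha$.

**The quotient.** Let $V$ and $\mathcal Q$ be the spaces of linear and quadratic forms on $\mathbb F_q^{u+1}$. Let $\mathcal X$ contain one nonzero vector from each one-dimensional subspace of $V$, so $|\mathcal X|=(1+o(1))q^u$. Let $W$ be an $\mathbb F_3$-space with $q^b\le|W|<3q^b$. Choose a uniformly random $\mathbb F_3$-linear map $\pi:\mathcal Q\to W$.

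For $x\in\mathcal X$, identify $\mathcal Q/xV$ with the quadratic forms on $\ker x$. Weight each nonzero form by its number of representations as in Lemma 14, and give the zero form weight $0$. The total weight is at most $q^{2\ell u}$. Call $x$ *good* if $\pi$ is injective on $xV$ and every fibre of the induced map
$$\pi_x:\mathcal Q/xV\longrightarrow W/\pi(xV)$$
has weight at most $q^{-1/3}\rho^{-\ell}$.

Injectivity fails with probability at most $q^{u+1-b}=o(1)$. Given $\pi|_{xV}$, the map $\pi_x$ is uniformly random. By Lemmas 13 and 14, whp its fibres have weight at most
$$q^{o(1)}\big(q^{(\ell-1)u+4\ell^2}+q^{2\ell u+u+1-b}\big)\le q^{-1/2+o(1)}\rho^{-\ell}.$$
Thus each $x$ is good whp. By Markov's inequality, whp at least half of $\mathcal X$ is good.

Next, weight each nonzero $Q\in\mathcal Q$ by the number of pairs $(x,y)\in\mathcal X\times V$ with $xy=Q$. By unique factorization these weights are at most $2$, and their total is $O(q^{2u+1})=o(|W|)$. By Lemma 13, whp every nonzero element of $W$ lies in $\pi(xV)$ for at most $q^{o(1)}$ values of $x$. Fix $\pi$ with this property and with at least half of $\mathcal X$ good.

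**The graph.** Let $N=W$. Let $P$ be the set of pairs $(x,C)$, where $x$ is good and $C$ is a coset of $\pi(xV)$ in $W$. Join $(x,C)$ to every $w\in C$.

Then $|P|=\Theta(q^{b-1})$. Each vertex of $N$ has degree $\Theta(q^u)$, and distinct vertices of $N$ have codegree at most $q^{o(1)}$.

**Counting routes.** Fix $(x_0,C_0)\in P$ and $w\notin C_0$. Call a tuple $(x_i,y_i)_{i=1}^\ell\in(\mathcal X\times V)^\ell$ a *code* if
$$\pi\Big(\sum_{i=1}^\ell x_iy_i\Big)\in w-C_0.\tag{9}$$
A code specifies the sequence $(x_i,C_i)_{i=1}^\ell$, where
$$C_i=w-\pi\Big(\sum_{j>i}x_jy_j\Big)+\pi(x_iV).$$
Every route from $(x_0,C_0)$ to $w$ has a code. Indeed, if the path has $N$-vertices $w_1,\dots,w_{\ell+1}=w$, choose $y_i$ with $\pi(x_iy_i)=w_{i+1}-w_i$.

In fact every route has at least $q^\ell$ codes. For $c_1,\dots,c_\ell\in\mathbb F_q$, replace $y_i$ by
$$y_i-c_ix_{i-1}+c_{i+1}x_{i+1},$$
omitting the last term when $i=\ell$. For $0\le i<\ell$, this changes $\sum_{j>i}x_jy_j$ by $-c_{i+1}x_ix_{i+1}$, which lies in $x_iV$. So it preserves both (9) and the route. Different choices give different codes, since $c_\ell,c_{\ell-1},\dots,c_1$ can be recovered in turn.

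Rescaling each pair to $(t_ix_i,t_i^{-1}y_i)$, with $t_i\in\mathbb F_q^\times$, turns the codes into $(q-1)^\ell$ times as many distinct solutions of (9) in $V^{2\ell}$. Restriction to $\ker x_0$ is $q^{2\ell}$-to-one on $V^{2\ell}$. A restricted solution represents a form in the fibre of $\pi_{x_0}$ over $w-C_0$. This form is nonzero because $w\notin C_0$. As $x_0$ is good, the number of routes is at most
$$q^{-\ell}(q-1)^{-\ell}q^{2\ell}\cdot q^{-1/3}\rho^{-\ell}\le q^{-1/4}\rho^{-\ell}.$$

**Sparsifying.** Form $M$ by keeping each vertex of $P$ independently with probability $\rho$. By Chernoff's bound, whp $|M|=\Theta(q^a)$ and every vertex of $N$ has degree $\Theta(q^\gamma)$.

Fix an integer $c>2b$. Since $\rho\le1/q$, the probability that some two vertices of $N$ retain $c$ common neighbours is at most $|N|^2q^{-c+o(1)}=o(1)$. Lemma 12 with $\lambda=q^{-1/4}$ now shows that, for a sufficiently large constant $s_0$, whp the graph is $K_{s_0,s_0}^{(k)}$-free.

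Given large $m$ and $n=\lceil m^\alpha\rceil$, choose a power of three $q=\Theta(m^{1/a})$ small enough that $|M|\le m$ and $|N|\le n$. The graph has $e=\Theta(q^{b+\gamma})$ edges. Finally,
$$k(b+\gamma)-(\ell+1)(a+b)=\ell-\tfrac12.$$
Hence $e/\Phi_0=\Theta(q^{(\ell-1/2)/k})$ and $e/n=\Theta(q^\gamma)$. Both ratios grow as positive powers of $m$, which proves Theorem 2(b). ∎
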